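\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\Pset}{\mathcal{P}}
\newcommand{\Fset}{\mathcal{F}}
\newcommand{\Lset}{\mathcal{L}}
\newcommand{\Wset}{\mathcal{W}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pt}{\partial}
\renewcommand{\l}{\lambda}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nil}{Nil}

\title{Burge Correspondences of Higher Rank\\ and a Box Theorem for Cyclic Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
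\maketitle

\begin{abstract}
The Box Theorem of Irving, Ko\v{s}ir and Mastnak uses Burge's binary encoding of partitions to find the Jordan type of a generic nilpotent matrix commuting with a given one. We extend the encoding to coloured partitions and prove that it computes the Jordan type of a generic nilpotent endomorphism of any nilpotent representation of any cyclic quiver. For a cycle with $e$ vertices, the types that occur at a vertex are exactly Gordon's partitions, defined by $Q_s-Q_{s+e}\geq 2$. The fibre over each type has an explicit Schur positive generating series. Irving's $k$-ary encodings of ordinary partitions are special cases, so $k$-measure is a corank and the ascent set of the code is a Jordan type.
\end{abstract}

\section{Introduction}

Let $\F$ be an algebraically closed field of any characteristic, and let $B$ be a nilpotent matrix over $\F$ whose Jordan type is the partition $\l$. The nilpotent matrices commuting with $B$ form an irreducible variety, so they have a generic Jordan type $\D(\l)$. The map $\D$ has been studied by Basili, Iarrobino, Khatami, Ko\v{s}ir, Oblak, Panyushev and others; see the survey~\cite{Kos}. Its fibres were determined by means of a correspondence of Burge~\cite{Bur81} between partitions and binary words.

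\begin{thm}[Box Theorem~\cite{IKM}]
\label{thm:ikm}
With the letters ordered as in~\cite{Irv}, the parts of $\D(\l)$ are the ascents of the Burge code of $\l$. Thus $Q=(Q_1,\ldots,Q_m)$ is in the image of $\D$ if and only if $Q_s-Q_{s+1}\geq 2$ for all $s<m$, and then $|\D^{-1}(Q)|=Q_m\prod_{s<m}(Q_s-Q_{s+1}-1)$.
\end{thm}

Three ingredients of this theorem belong to larger families.
\begin{itemize}
\item Irving~\cite{Irv} extended Burge's code to words on $k$ letters. The number of ascents becomes the \emph{$k$-measure} $\mu_k(\l)$ of~\cite{ABD,ACL}, which is the largest number of parts of $\l$ differing pairwise by at least $k$. We know of no earlier algebraic interpretation for $k>2$.
\item The condition $Q_s-Q_{s+1}\geq2$ is the case $e=1$ of the condition $Q_s-Q_{s+e}\geq 2$ in Gordon's extension~\cite{Gor} of the Rogers--Ramanujan identities.
\item Garver, Patrias and Thomas~\cite{GPT} attach to any quiver representation the Jordan types of a generic nilpotent endomorphism. This invariant has been computed for type $A$ quivers and in minuscule cases~\cite{GPT,Deq2}, and Dequ\^ene~\cite{Deq1} asks for corresponding bijections for gentle algebras. The map $\D$ is the case of a single loop.
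\end{itemize}
We show that one theorem accounts for all three. Some definitions are needed to state it. Fix integers $a,b\geq1$ and write $[n]=\{1,\ldots,n\}$.

\begin{defn}
A \emph{coloured partition} is a finite multiset $\l$ of parts $n_{ij}$, with size $n\geq 1$, first colour $i\in[a]$ and second colour $j\in[b]$. Let $|\l|$ be the sum of the sizes, $\ell(\l)$ the number of parts, and $\wt(\l)$ the product of $u_iv_j$ over all parts. The set of coloured partitions is denoted $\Pset_{a,b}$.
\end{defn}

Given $\l\in\Pset_{a,b}$, let $B$ be a nilpotent operator on a space $V$ with one Jordan string $\xi,B\xi,\ldots,B^{n-1}\xi$ for each part $n_{ij}$. The colours define two flags
$$
0=K_0\subseteq K_1\subseteq\cdots\subseteq K_a=\ker B,\qquad V=U_0\supseteq U_1\supseteq\cdots\supseteq U_b=\im B .
$$
Here $K_i$ is spanned by the last vectors of the strings of first colour at most $i$, and $U_j$ is spanned by $\im B$ and the first vectors of the strings of second colour greater than $j$.

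\begin{defn}
Let $E_\l$ be the algebra of operators on $V$ that commute with $B$ and preserve both flags. Its nilpotent elements form an irreducible variety, and $\D(\l)$ denotes their generic Jordan type.
\end{defn}

\begin{defn}
A \emph{letter} is a pair $(I,J)$ with $I\subseteq[a]$, $J\subseteq[b]$ and $|I|=|J|$. Let $\Lset$ be the set of letters, and let $\Wset$ be the set of words $w=w_1w_2\cdots$, with $w_t=(I_t,J_t)$, in which all but finitely many letters are empty. The \emph{energy} of two letters is
$$
H\big((I,J),(I',J')\big):=\max_{0\leq i\leq a,\ 0\leq j\leq b}\Big\{|I\cap[i]|-|I'\cap[i]|,\ \ |J\cap[j]|-|J'\cap[j]|\Big\}.
$$
We set $\wt(w):=\prod_t\prod_{i\in I_t}u_i\prod_{j\in J_t}v_j$.
\end{defn}

Our main result follows. The bijection is constructed in Section~\ref{sec:words}.

\begin{thm}
\label{thm:main}
There is an explicit bijection $\Omega:\Pset_{a,b}\to\Wset$ such that if $w=\Omega(\l)$ then:
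\begin{enumerate}
\item $\wt(\l)=\wt(w)$;
\item $\D(\l)$ has exactly $H(w_t,w_{t+1})$ parts equal to $t$, for every $t\geq1$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:irving}
Take $(a,b)=(k-1,1)$, and identify the ordinary part $(k-1)(n-1)+i$ with $n_{i1}$. Then $\Omega$ is the $k$-ary encoding $\Omega_{\alpha,k}$ of~\cite{Irv}. The parts of $\D(\l)$ are the ascents of $\Omega_{\alpha,k}(\l)$, and $\mu_k(\l)$ is the corank of a generic nilpotent element of $E_\l$.
\end{cor}

The next two theorems describe the image and the fibres of $\D$ for all $a$ and $b$.

\begin{thm}
\label{thm:image}
A partition $Q=(Q_1,\ldots,Q_m)$ lies in $\D(\Pset_{a,b})$ if and only if the positive integers can be painted red and blue so that
\begin{itemize}
\item the interval $[Q_{s+a},Q_s)$ contains a red integer whenever $s+a\leq m$, and
\item the interval $[Q_{s+b},Q_s)$ contains a blue integer whenever $s+b\leq m$.
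\end{itemize}
When $a=b=e$, this holds if and only if $Q_s-Q_{s+e}\geq2$ whenever $s+e\leq m$.
\end{thm}

Call $w\in\Wset$ a \emph{lattice word} if every prefix $w_1\cdots w_t$ has weight $u^\alpha v^\beta$ with both $\alpha$ and $\beta$ weakly decreasing.

\begin{thm}
\label{thm:fibres}
Let $F_Q$ be the sum of $\wt(\l)$ over $\l\in\D^{-1}(Q)$. Then
\begin{equation}
\label{eq:fibres}
F_Q=\sum_S(-1)^{|S|}\sum_\rho s_{(Q\setminus S)/\rho}(u)\,s_{(Q\setminus S)/\rho}(v)=\sum_{\alpha,\beta}n_Q^{\alpha\beta}\,s_\alpha(u)s_\beta(v).
\end{equation}
Here $S$ runs over all sets of part sizes of $Q$, and $Q\setminus S$ is obtained by deleting one part of each size in $S$. The coefficient $n_Q^{\alpha\beta}$ is the number of $\l\in\D^{-1}(Q)$ of weight $u^\alpha v^\beta$ whose code is a lattice word.
\end{thm}

Now let $M$ be a nilpotent representation of the cyclic quiver $0\to1\to\cdots\to e-1\to0$. It is a direct sum of \emph{strings}, each with a basis along which the arrows act by shifting. Suppose a string visits vertex $0$ exactly $n\geq1$ times, with $j-1$ basis vectors before the first visit and $i-1$ after the last. Record the part $n_{ij}$ for each such string to obtain $\l(M)\in\Pset_{e,e}$.

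\begin{thm}
\label{thm:cyclic}
A generic nilpotent endomorphism of $M$ has Jordan type $\D(\l(M))$ at vertex $0$. The partitions obtained as $M$ varies are exactly those with $Q_s-Q_{s+e}\geq2$ whenever $s+e\leq\ell(Q)$.
\end{thm}

Since vertex $0$ is arbitrary, this determines the invariant of~\cite{GPT} for $M$. The case $e=1$ is Theorem~\ref{thm:ikm}, which our proofs do not use.

Several of our tools have precedents. The step from which $\Omega$ is built is a periodic form of the matrix-ball construction~\cite[App.~A.4]{Ful} for an earlier correspondence of Burge~\cite{Bur74}. Closely related bijections for cylindric partitions appear in~\cite{SS,Lan,IMSS}, so the novelty of Theorem~\ref{thm:main} lies in part~(2). Words with prescribed energies were related to skew tableaux in~\cite{KKN}. Labelling the components of one variety in two ways is an idea of Steinberg~\cite{Ste}, and passing to the image of a generic operator is the strategy of~\cite{IKM}.

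Section~\ref{sec:words} constructs $\Omega$ and restates it in terms of cylindric partitions. Section~\ref{sec:algebra} proves Theorems~\ref{thm:main} and~\ref{thm:cyclic}, and Section~\ref{sec:box} proves Theorems~\ref{thm:image} and~\ref{thm:fibres}. The short Section~\ref{sec:durfee} gives a modular Durfee square that is equidistributed with $k$-measure. We do not treat Irving's encodings of partitions with distinct parts.

\section{Coloured Partitions and Words}
\label{sec:words}

\subsection{Frequency Matrices and Related Notation}

A \emph{cell} is a pair $(x,y)$ of positive integers. Every cell can be written uniquely as $(i+ag,\,j+bh)$ with $i\in[a]$, $j\in[b]$ and $g,h\geq0$. The \emph{frequency matrix} $f$ of $\l$ assigns to this cell the multiplicity of the part $(g+h+1)_{ij}$. Thus $\Pset_{a,b}$ is identified with the set $\Fset$ of finitely supported matrices of nonnegative integers satisfying
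$$
f(x+a,y)=f(x,y+b).
$$
A part of size $n$ occupies $n$ cells, so the sum $|f|$ of all entries equals $|\l|$.

\begin{convention}
We use $f$ and $\l$ interchangeably. The multiplicity of $t$ in an ordinary partition $Q$ is denoted $m_t(Q)$. For a statement $P$, we let $\chi(P)$ be $1$ if $P$ is true and $0$ otherwise.
\end{convention}

\begin{defn}
The \emph{measure} $\mu(f)$ is the greatest length of a sequence of cells in the support of $f$ that increases strictly in both coordinates.
\end{defn}

For $x,y\geq0$ define the truncation $f^{x,y}\in\Fset$ by $f^{x,y}(x',y')=f(x+x',y+y')$, and put
$$
N_f(x,y):=|f^{x,y}|,\qquad \mu_f(x,y):=\mu(f^{x,y}).
$$
Each of these functions takes the same value at $(x+a,y)$ and $(x,y+b)$. The matrix $f$ is the mixed second difference of $N_f$, so $N_f$ determines $f$. Looking at the first cell of an increasing sequence gives
\begin{equation}
\label{eq:rec}
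\mu_f(x-1,y-1)=\max\big\{\mu_f(x-1,y),\ \mu_f(x,y-1),\ \mu_f(x,y)+\chi(f(x,y)>0)\big\}.
\end{equation}

\subsection{A Burge Encoding of Higher Rank}

\begin{defn}
For $f\in\Fset$, define the matrix $\pt f$ by $N_{\pt f}=N_f-\mu_f$. That is,
\begin{equation}
\label{eq:pt}
\pt f(x,y):=f(x,y)-\mu_f(x-1,y-1)+\mu_f(x,y-1)+\mu_f(x-1,y)-\mu_f(x,y).
\end{equation}
The \emph{letter of $f$} is $\omega(f):=(I,J)$, where
$$
I=\{i\in[a]:\mu_f(i-1,0)>\mu_f(i,0)\},\qquad J=\{j\in[b]:\mu_f(0,j-1)>\mu_f(0,j)\}.
$$
\end{defn}

The differences
$$
p(x,y):=\mu_f(x-1,y)-\mu_f(x,y),\qquad r(x,y):=\mu_f(x,y-1)-\mu_f(x,y)
$$
lie in $\{0,1\}$. Since $\mu_f(a,0)=\mu_f(0,b)$, we have $|I|=|J|$, so $\omega(f)\in\Lset$.

Let $\iota$ be the involution of $\{0,1\}^2\times\mathbb{Z}_{\geq0}$ that exchanges $(0,0,m+1)$ with $(1,1,m)$ for each $m\geq0$ and fixes all other triples. By~\eqref{eq:rec}, the amount subtracted from $f(x,y)$ in~\eqref{eq:pt} is
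$$
\delta=\max\{p(x,y),\,r(x,y),\,\chi(f(x,y)>0)\}-p(x,y)-r(x,y).
$$
Moreover $p(x,y-1)=p(x,y)+\delta$ and $r(x-1,y)=r(x,y)+\delta$. Hence
\begin{equation}
\label{eq:local}
\big(p(x,y-1),\ r(x-1,y),\ \pt f(x,y)\big)=\iota\big(p(x,y),\ r(x,y),\ f(x,y)\big).
\end{equation}
In particular $\pt f$ has nonnegative entries, so $\pt f\in\Fset$.

\begin{prop}
\label{prop:step}
The map $f\mapsto(\omega(f),\pt f)$ is a bijection from $\Fset$ to $\Lset\times\Fset$.
\end{prop}

\begin{proof}
Let $f_n$ be the $a\times b$ matrix of multiplicities of the parts $n_{ij}$. Let $\omega_n$ be the letter of $f^{ag,bh}$ for any $g,h$ with $g+h=n-1$. Then $\omega_1=\omega(f)$, and $\omega_n$ is empty for large $n$.

Regard a letter as a list of bits $p_1,\ldots,p_a,r_1,\ldots,r_b$. Given a letter and an $a\times b$ matrix, visit the positions $(i,j)$ in decreasing lexicographic order and apply $\iota$ to $p_i$, $r_j$ and the $(i,j)$ entry. Each step is invertible and preserves $\sum p_i-\sum r_j$. So this defines a permutation $T$ of the set of pairs consisting of a letter and a matrix. Equation~\eqref{eq:local}, applied throughout a block of $f$ equal to $f_n$, says that
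\begin{equation}
\label{eq:T}
(\omega_n,(\pt f)_n)=T(\omega_{n+1},f_n).
\end{equation}
Solving for $n=1,2,\ldots$ in turn shows that $\omega(f)$ and $\pt f$ determine $f$.

Conversely, take any $\omega'_1\in\Lset$ and $f'\in\Fset$, and define $(\omega'_{n+1},f_n):=T^{-1}(\omega'_n,f'_n)$. Suppose $f'_n=0$. Then the only possible changes are $(1,1,0)\mapsto(0,0,1)$. If $\omega'_n=(I,J)$ is nonempty then at least one change occurs, since otherwise each position in $I\times J$ would carry the triple $(1,1,0)$. So $\omega'_n$ is eventually empty, and from then on $f_n=0$. Thus $f\in\Fset$. The sequence $(\omega'_n)$ agrees with the sequence $(\omega_n)$ of $f$ for large $n$. Descending induction with~\eqref{eq:T} now gives $\omega(f)=\omega'_1$ and $\pt f=f'$.
\end{proof}

\begin{defn}
The \emph{code} of $f$ is the word $\Omega(f):=w_1w_2\cdots$ with $w_t=\omega(\pt^{t-1}f)$.
\end{defn}

We have $|\pt f|=|f|-\mu(f)<|f|$ for $f\neq0$, so $\pt^tf=0$ for large $t$ and $\Omega(f)\in\Wset$. By Proposition~\ref{prop:step}, any word in $\Wset$ can be decoded in exactly one way, by starting from the zero matrix and reading from right to left. Hence $\Omega:\Fset\to\Wset$ is a bijection.

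\begin{exmp}
Let $a=b=2$ and $\l=\{2_{11},1_{11},1_{22}\}$. The support of $f$ consists of $(3,1)$, $(1,3)$, $(1,1)$ and $(2,2)$. The code is computed below.
$$
\begin{array}{c|l|c|c|c}
t&\pt^{t-1}f&\mu(\pt^{t-1}f)&w_t&H(w_t,w_{t+1})\\\hline
1&\{2_{11},1_{11},1_{22}\}&2&(\{1\},\{1\})&1\\
2&\{1_{12},1_{21}\}&1&(\{2\},\{2\})&0\\
3&\{1_{11}\}&1&(\{1\},\{1\})&1\\
4&\emptyset&0&(\emptyset,\emptyset)&0
\end{array}
$$
Theorem~\ref{thm:main} gives $\D(\l)=(3,1)$.
\end{exmp}

Let $\Gamma$ consist of the points $(i,0)$ for $0\leq i\leq a$ and $(0,j)$ for $0\leq j\leq b$, with $(a,0)$ and $(0,b)$ identified. Write $o=(0,0)$.

\begin{lem}
\label{lem:energy}
For all $f\in\Fset$ we have $\mu(f)-\mu(\pt f)=H(\omega(f),\omega(\pt f))$.
\end{lem}

\begin{proof}
Let $\Delta=\mu_f-\mu_{\pt f}$, $\omega(f)=(I,J)$ and $\omega(\pt f)=(I',J')$. Then $\Delta(i,0)=\Delta(o)-|I\cap[i]|+|I'\cap[i]|$, and similarly for $\Delta(0,j)$. So we must show that the minimum of $\Delta$ on $\Gamma$ is $0$.

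If $\pt f(x,y)>0$ then~\eqref{eq:local} gives $f(x,y)>0$ or $p(x,y)=r(x,y)=1$. In either case $\mu_f(x-1,y-1)=\mu_f(x,y)+1$. Descending induction using~\eqref{eq:rec} for $\pt f$ therefore shows that $\Delta\geq0$ everywhere.

Suppose $\Delta(x,y)=0$ with $x,y\geq1$. We claim that $\Delta$ vanishes at $(x-1,y)$, $(x,y-1)$ or $(x-1,y-1)$. If it is positive at the first two points then $p(x,y)=r(x,y)=1$, so $\pt f(x,y)>0$. Then
$$
\mu_{\pt f}(x-1,y-1)\geq\mu_{\pt f}(x,y)+1=\mu_f(x,y)+1=\mu_f(x-1,y-1),
$$
which proves the claim.

The function $\Delta$ vanishes far from the origin. By the claim, every zero that minimizes $bx+ay$ lies on an axis. Such a zero cannot be $(x,0)$ with $x>a$, since $(x-a,b)$ would be another minimizing zero. Likewise it cannot be $(0,y)$ with $y>b$. So it lies in $\Gamma$.
\end{proof}

\subsection{Cylindric Partitions}

We use the following case of the cylindric partitions of Gessel and Krattenthaler~\cite{GK}.

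\begin{defn}
A \emph{cylindric partition} is a family $\pi=(\pi^\gamma)_{\gamma\in\Gamma}$ of partitions such that $\pi^{(i-1,0)}/\pi^{(i,0)}$ and $\pi^{(0,j-1)}/\pi^{(0,j)}$ are horizontal strips for all $i\in[a]$ and $j\in[b]$. It is \emph{primitive} if no positive integer is a part of every $\pi^\gamma$.
\end{defn}

Let $c_t(\gamma)$ be the length of column $t$ of $\pi^\gamma$. The \emph{word} of $\pi$ is the $w\in\Wset$ in which $I_t$ and $J_t$ list the strips of the two kinds that meet column $t$. Thus
\begin{equation}
\label{eq:cols}
c_t(i,0)=c_t(o)-|I_t\cap[i]|,\qquad c_t(0,j)=c_t(o)-|J_t\cap[j]|.
\end{equation}
Given any partition $\pi^o$ and any $w\in\Wset$, the numbers defined by~\eqref{eq:cols} vanish for large $t$ and satisfy
$$
\min_{\gamma\in\Gamma}\big(c_t(\gamma)-c_{t+1}(\gamma)\big)=m_t(\pi^o)-H(w_t,w_{t+1}).
$$
They are the column lengths of partitions exactly when these minima are nonnegative, and then $c_t(\gamma)-c_{t+1}(\gamma)=m_t(\pi^\gamma)$. This proves the following.

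\begin{lem}
\label{lem:cyl}
Taking words is a bijection from the cylindric partitions with $\pi^o=Q$ to
$$
\Wset(Q):=\{w\in\Wset:H(w_t,w_{t+1})\leq m_t(Q)\text{ for all }t\}.
$$
Moreover, $\pi$ is primitive if and only if equality holds for all $t$.
\end{lem}

So every $w\in\Wset$ is the word of a unique primitive cylindric partition. Let $\Pi(f)$ be the one with word $\Omega(f)$.

\begin{prop}
\label{prop:Pi}
The map $\Pi$ is a bijection from $\Fset$ to the set of primitive cylindric partitions. Column $t$ of $\Pi(f)^\gamma$ has length $\mu_{\pt^{t-1}f}(\gamma)$. Moreover $|\Pi(f)^\gamma|=N_f(\gamma)$ and $\wt(\Omega(f))=\wt(f)$.
\end{prop}

\begin{proof}
Bijectivity is inherited from $\Omega$. The column lengths at $o$ follow by summing Lemma~\ref{lem:energy}, and those at other points follow from~\eqref{eq:cols} and the definition of $\omega$. Iterating $N_f=\mu_f+N_{\pt f}$ gives the sizes. Finally, the number of $t$ with $i\in I_t$ is $N_f(i-1,0)-N_f(i,0)=\sum_yf(i,y)$, which is the number of parts of first colour $i$. The second colour is handled in the same way.
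\end{proof}

\subsection{The Case $b=1$}
\label{sec:b1}

Let $a=k-1$ and $b=1$, and let $f_n$ now denote the multiplicity of $n$ in an ordinary partition. The identification in Corollary~\ref{cor:irving} gives $f(x,y)=f_{x+a(y-1)}$.

An increasing sequence of cells beyond $(x,y)$ yields parts greater than $x+ay$ that differ by at least $k$. Conversely, such parts $n_1<n_2<\cdots$ occupy the increasing cells $(n_s-a(y+s-1),\,y+s)$. So $\mu_f(x,y)$ is the $k$-measure of the parts greater than $x+ay$.

Let $R$ be the set of parts chosen greedily from largest to smallest, with gaps at least $k$. By~\cite[Prop.~2.2]{Irv} we have $\mu_f(x,y)=|R\cap(x+ay,\infty)|$. Hence
$$
(\pt f)_n=f_n-\chi(n\in R)+\chi(n+k-1\in R),\qquad I=R\cap[k-1].
$$
These are the rules defining $\Omega_{\alpha,k}$ in~\cite[\S2.2]{Irv}, provided we read $(\{i\},\{1\})$ as $i$, read the empty letter as $k$, and keep only one trailing $k$. With this reading $H(i,i')=\chi(i<i')$. So Corollary~\ref{cor:irving} will follow from Theorem~\ref{thm:main}.

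\section{Generic Jordan Types}
\label{sec:algebra}

We use two standard facts about the set $\Nil(E)$ of nilpotent elements of a finite dimensional $\F$-algebra $E$.

First, if $E$ is the endomorphism algebra of a module with $\ell$ indecomposable summands, then $\Nil(E)$ is irreducible of codimension $\ell$. Indeed, $E/\operatorname{rad}E$ is a product of matrix algebras whose sizes sum to $\ell$, and $\Nil(E)$ is the preimage of the product of their nilpotent cones.

Second, a surjective homomorphism $E\to E'$ maps $\Nil(E)$ onto $\Nil(E')$. To lift a nilpotent element, take the nilpotent part of the Jordan decomposition of any preimage.

\subsection{The Algebra $E_f$}

Place the vector $B^h\xi$ of a string $n_{ij}$ in the cell $(i+a(n-1-h),\,j+bh)$. Then the cell $(x,y)$ holds $f(x,y)$ basis vectors. For all $x,y\geq0$, let $K_x$ be spanned by the basis vectors with first coordinate at most $x$, and $U_y$ by those with second coordinate greater than $y$. This extends the two flags, and
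\begin{equation}
\label{eq:flags}
K_{x+a}=B^{-1}K_x,\qquad U_{y+b}=BU_y .
\end{equation}
So $E_f$ preserves all of these spaces and acts on
$$
V(x,y):=U_y/(U_y\cap K_x).
$$
With its induced operator and flags, $V(x,y)$ is the space attached to $f^{x,y}$. Its dimension is $N_f(x,y)$.

Order the cells by letting $(x,y)\preceq(x',y')$ when $x'\leq x$ and $y'\geq y$. For basis vectors $\xi,\eta$, write $\xi\preceq\eta$ if their cells are so related. In that case align their two strings so that $\xi$ faces $\eta$. Let $\phi_{\xi\eta}$ send each vector of the first string to the vector it faces, if there is one, and send all other basis vectors to $0$.

\begin{lem}
\label{lem:span}
The maps $\phi_{\xi\eta}$ span $E_f$. Consequently $E_f\to E_{f^{x,y}}$ is surjective for all $x,y\geq0$.
\end{lem}

\begin{proof}
If $\xi\preceq\eta$ then $\xi$ has at least as many successors in its string as $\eta$, and at most as many predecessors. So $\phi_{\xi\eta}$ commutes with $B$. It moves cells weakly upward in the order $\preceq$, so it preserves the flags.

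Conversely, let $A\in E_f$. Since $A$ preserves all $K_x$ and $U_y$, the coefficient of $\eta$ in $A\xi$ vanishes unless $\xi\preceq\eta$. Since $AB=BA$, it equals the coefficient of $B\eta$ in $AB\xi$ whenever $B\xi$ and $B\eta$ are nonzero. So $A$ is a linear combination of the $\phi_{\xi\eta}$. Finally, each spanning map of $E_{f^{x,y}}$ is induced by the map of the same name in $E_f$.
\end{proof}

\begin{lem}
\label{lem:bound}
Every $A\in\Nil(E_f)$ has corank at least $\mu(f)$.
\end{lem}

\begin{proof}
Choose an increasing sequence of $\mu(f)$ cells in the support of $f$. These cells are pairwise incomparable under $\preceq$. Let $W$ be spanned by the basis vectors weakly above one of them, and $W'$ by those strictly above one of them. Both spaces are $A$-invariant, and $W/W'$ is a direct sum of $\mu(f)$ nonzero invariant subspaces. So $A$ has corank at least $\mu(f)$ on $W/W'$. Corank cannot increase on passing to an invariant subspace or to a quotient, and the result follows.
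\end{proof}

\subsection{Two Stratifications}

Make $\Gamma$ into a cyclic quiver with $a+b$ vertices, using the arrows $(i-1,0)\to(i,0)$ and $(0,j)\to(0,j-1)$. Call a representation \emph{admissible} if it is nilpotent, the arrows of the first kind are surjective, and those of the second kind are injective. Each $f\in\Fset$ gives an admissible representation
$$
M_f:\qquad V\to V/K_1\to\cdots\to V/K_a\overset{B}{\cong}U_b\to U_{b-1}\to\cdots\to U_0=V .
$$
A string is admissible exactly when it starts at some $(0,j-1)$ with $j\in[b]$ and ends at some $(i-1,0)$ with $i\in[a]$. It then visits $o$ some number $n\geq1$ of times, and it is the representation attached to the single part $n_{ij}$. So every admissible representation is isomorphic to exactly one $M_f$, and $M_f$ has $\ell(f)$ indecomposable summands. Restriction to $V$ identifies $\End(M_f)$ with $E_f$.

\begin{prop}
\label{prop:Phi}
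Let $\Phi(f)$ be the family of Jordan types of a generic nilpotent endomorphism of $M_f$. Then $\Phi$ is a bijection from $\Fset$ to the set of primitive cylindric partitions.
\end{prop}

\begin{proof}
Fix spaces $Z_\gamma$ of dimensions $d(\gamma)$, for $\gamma\in\Gamma$. Let $G=\prod_\gamma GL(Z_\gamma)$ and $\ell=d(o)-d(a,0)$. Let $X$ be the variety of pairs $(M,A)$, where $M$ is an admissible representation on these spaces and $A$ is a nilpotent endomorphism of $M$.

The variety $X$ is the disjoint union of the locally closed sets $X^f:=\{(M,A):M\cong M_f\}$, where $f$ runs over the finitely many matrices with $N_f|_\Gamma=d$. Each such $f$ has $\ell(f)=\dim\ker B=\ell$. The set $X^f$ is an image of $G\times\Nil(E_f)$, so it is irreducible. Projecting to the orbit of $M_f$ gives
$$
\dim X^f=(\dim G-\dim E_f)+(\dim E_f-\ell)=\dim G-\ell .
$$
So the irreducible components of $X$ are the closures of the $X^f$.

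Now let $\pi$ be primitive with $|\pi^\gamma|=d(\gamma)$. Let $X_\pi\subseteq X$ be the locally closed set on which $A$ has Jordan types $\pi$. Fix an $A$ with these types, making each $Z_\gamma$ into an $\F[z]$-module. The representations that commute with $A$ form the vector space
$$
L_A:=\bigoplus_{\gamma\to\gamma'}\Hom_{\F[z]}(Z_\gamma,Z_{\gamma'}).
$$
Every element of $L_A$ is nilpotent. For otherwise, by Fitting's lemma, the composite around the cycle would restrict to an automorphism of a nonzero direct summand of $Z_o$. That module would be a summand of every $Z_\gamma$, contrary to primitivity. The surjectivity and injectivity conditions are open, and they can be met because the relevant Young diagrams are nested. So the admissible representations form a dense open subset of $L_A$, and $X_\pi$ is irreducible.

Recall that $\dim\Hom_{\F[z]}(Z_\gamma,Z_{\gamma'})=\sum_tc_t(\gamma)c_t(\gamma')$. Projecting to the orbit of $A$ gives
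\begin{align*}
\dim X_\pi&=\dim G-\sum_\gamma\sum_tc_t(\gamma)^2+\sum_{\gamma\to\gamma'}\sum_tc_t(\gamma)c_t(\gamma')\\
&=\dim G-\frac12\sum_{\gamma\to\gamma'}\sum_t\big(c_t(\gamma)-c_t(\gamma')\big)^2=\dim G-\ell .
\end{align*}
The last step holds because the strips are horizontal, and those of each kind have $\ell$ boxes in total.

Thus the closure of $X_\pi$ is a component of $X$. Distinct $\pi$ give distinct components, since the $X_\pi$ are disjoint and locally closed. By Proposition~\ref{prop:Pi} there are as many $\pi$ as $f$. So each $X^f$ has the same closure as exactly one $X_\pi$, and this matching is a bijection. The intersection $X^f\cap X_\pi$ is $G$-stable, open and dense in both sets, so $\pi=\Phi(f)$.
\end{proof}

We now have two bijections $\Pi$ and $\Phi$ between the same sets. Comparing them shows that Lemma~\ref{lem:bound} is sharp.

\begin{lem}
\label{lem:corank}
A generic $A\in\Nil(E_f)$ has corank $\mu_f(x,y)$ on $V(x,y)$, for all $x,y\geq0$. For such $A$ we have $AM_f\cong M_{\pt f}$.
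\end{lem}

\begin{proof}
Lemma~\ref{lem:bound} and Proposition~\ref{prop:Pi} give $\ell(\Phi(f)^o)\geq\mu(f)=\ell(\Pi(f)^o)$. Let $f$ run over the finite set with $N_f|_\Gamma=d$. Then $\Phi(f)$ and $\Pi(f)$ run over the same set, so the two sides have the same sum. Hence equality holds for every $f$, and the generic corank on $V$ is $\mu(f)$.

Apply this to $f^{x,y}$. By Lemma~\ref{lem:span}, the variety $\Nil(E_f)$ maps onto $\Nil(E_{f^{x,y}})$, so the generic corank on $V(x,y)$ is $\mu_f(x,y)$. Only finitely many $V(x,y)$ are nonzero, so the first claim follows.

The subrepresentation $AM_f$ is admissible, so it is isomorphic to some $M_{f'}$. Its space at $o$ is $AV$, and its flags are $AV\cap K_i$ and $AU_j$. By~\eqref{eq:flags} they extend to $AV\cap K_x$ and $AU_y$. Therefore
$$
N_{f'}(x,y)=\dim AU_y/(AU_y\cap K_x)=\dim A\,V(x,y)=N_f(x,y)-\mu_f(x,y),
$$
which says that $f'=\pt f$.
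\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cyclic}}

\begin{thm}
\label{thm:equal}
We have $\Phi=\Pi$. In particular, column $t$ of $\D(f)$ has length $\mu(\pt^{t-1}f)$.
\end{thm}

\begin{proof}
Let $\pi=\Phi(f)$, and let $\pi^-$ be obtained by deleting the first column of every $\pi^\gamma$. This is again a primitive cylindric partition, so $\pi^-=\Phi(f')$ for a unique $f'$. We claim that $f'=\pt f$.

Fix $A$ of type $\pi$. Its restriction $A^-$ to the spaces $AZ_\gamma$ has type $\pi^-$. The restriction map $L_A\to L_{A^-}$, which sends $M$ to $AM$, is surjective. To see this it suffices to consider a cyclic module $Z=\F[z]/(z^m)$. A homomorphism $zZ\to zZ'$ sends $z$ to some $z\zeta$ with $z^m\zeta=0$, and it is the restriction of $1\mapsto\zeta$.

By the proof of Proposition~\ref{prop:Phi}, a generic element of $L_{A^-}$ is isomorphic to $M_{f'}$. Hence $AM\cong M_{f'}$ on a dense constructible subset of $X_\pi$. By Lemma~\ref{lem:corank}, $AM\cong M_{\pt f}$ on a dense constructible subset of $X^f$. These two subsets are dense in the same irreducible variety, so they meet. This proves the claim.

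It follows that column $t$ of $\Phi(f)^\gamma$ is the first column of $\Phi(\pt^{t-1}f)^\gamma$. By Lemma~\ref{lem:corank} its length is $\mu_{\pt^{t-1}f}(\gamma)$. Now compare with Proposition~\ref{prop:Pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is contained in Proposition~\ref{prop:Pi}. Since $\D(f)=\Phi(f)^o=\Pi(f)^o$, part (2) follows from Lemma~\ref{lem:cyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $V$ be the space of $M$ at vertex $0$, and let $B$ be the composite around the cycle. A basis vector of $V$ lies in the cell $(x,y)$ exactly when it has $x-1$ successors and $y-1$ predecessors in its string of $M$. So $K_x$ is the kernel of the path of length $x$ that starts at $0$, and $U_y$ is the image of the path of length $y$ that ends at $0$. Restriction therefore gives a homomorphism $\End(M)\to E_{\l(M)}$.

If $\xi\preceq\eta$, then aligning the two full strings of $M$ gives an endomorphism of $M$ that extends $\phi_{\xi\eta}$. By Lemma~\ref{lem:span} the homomorphism is surjective, and hence so is its restriction to nilpotent elements. This proves the first claim. Every element of $\Pset_{e,e}$ is of the form $\l(M)$, so the second claim follows from Theorem~\ref{thm:image}, proved below.
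\end{proof}

\section{The Box Theorem in Higher Rank}
\label{sec:box}

\subsection{The Fibres}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
Consider a cylindric partition with $\pi^o=Q$ and $\pi^{(a,0)}=\rho$. Fill the strip $\pi^{(i-1,0)}/\pi^{(i,0)}$ with $i$ and rotate by $180^\circ$. The result is a semistandard tableau whose columns, from right to left, have entry sets $I_1,I_2,\ldots$. The strips of the second kind give another tableau of the same shape, with columns $J_1,J_2,\ldots$. Rotation does not change a skew Schur function, so Lemma~\ref{lem:cyl} gives
\begin{equation}
\label{eq:skew}
\sum_{w\in\Wset(Q)}\wt(w)=\sum_\rho s_{Q/\rho}(u)\,s_{Q/\rho}(v).
\end{equation}

By the Littlewood--Richardson rule~\cite[Ch.~5]{Ful}, a skew Schur function is the sum of $s_\alpha$ over the tableaux of that shape whose reading word has weakly decreasing content in every prefix. Here $\alpha$ is the content of the tableau, and we may read the columns from right to left, each from top to bottom. Since columns increase, the condition need only be checked at the end of each column. So~\eqref{eq:skew} also equals the sum of $s_\alpha(u)s_\beta(v)$ over the lattice words $w\in\Wset(Q)$, where $\wt(w)=u^\alpha v^\beta$.

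By Theorem~\ref{thm:main}, the codes of the elements of $\D^{-1}(Q)$ are the words with $H(w_t,w_{t+1})=m_t(Q)$ for all $t$. By inclusion--exclusion, the indicator function of this set of words is $\sum_S(-1)^{|S|}\chi(w\in\Wset(Q\setminus S))$. Applying this to both forms of~\eqref{eq:skew} gives~\eqref{eq:fibres}.
\end{proof}

\begin{exmp}
For $Q=(2,1)$ we find
$$
F_Q=s_{21}(u)s_{21}(v)+s_2(u)s_{11}(v)+s_{11}(u)s_2(v)+s_{11}(u)s_{11}(v).
$$
This vanishes when $a=b=1$, in agreement with Theorem~\ref{thm:ikm}. When $a=b=2$ the fibre has $4+3+3+1=11$ elements.
\end{exmp}

The code of $\l$ lies in $\Wset(Q)$ exactly when $Q$ is the multiset union of $\D(\l)$ with some partition. Summing~\eqref{eq:skew} over $Q$ therefore gives the following.

\begin{cor}
Write $z_Q=\prod_sz_{Q_s}$. Then
$$
\sum_{\l\in\Pset_{a,b}}z_{\D(\l)}\wt(\l)=\prod_{t\geq1}(1-z_t)\,\sum_{Q,\rho}z_Q\,s_{Q/\rho}(u)\,s_{Q/\rho}(v).
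$$
\end{cor}

At $z_t=zq^t$ the left side counts coloured partitions by size and measure, extending the series for $k$-measure studied in~\cite{ACL,Irv}. At $z_t=q^t$ the terms of the sum on the right are the weights of Borodin's periodic Schur process~\cite{Bor}.

\subsection{Gordon's Conditions and Generalizations}

It is convenient to draw a cylindric partition as a sequence of lattice paths. Number the vertices of $\Gamma$ along the cycle, so that $(i,0)$ becomes $i$ and $(0,j)$ becomes $a+b-j$. Both $0$ and $a+b$ stand for $o$. Write $c_t=c_t(o)$.

Let $P_t$ be the path from $(c_t,c_t)$ to $(c_t+a,c_t-b)$, with unit steps east and south, defined as follows. Step $i$ is south if and only if $i\in I_t$, for $i\in[a]$. Step $a+b+1-j$ is east if and only if $j\in J_t$, for $j\in[b]$. If $y_t(\gamma)$ is the height of $P_t$ after $\gamma$ steps, then~\eqref{eq:cols} becomes
$$
c_t(\gamma)=y_t(\gamma)-\min(0,a-\gamma).
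$$
So cylindric partitions with $\pi^o=Q$ correspond to sequences of such paths with $y_t\geq y_{t+1}$ for all $t$ and $y_t(\gamma)=\min(0,a-\gamma)$ for large $t$. Primitivity means that $P_t$ meets $P_{t+1}$ for every $t$.

\begin{proof}[Proof of Theorem~\ref{thm:image}]
By Proposition~\ref{prop:Phi}, $Q$ is in the image of $\D$ if and only if $Q=\pi^o$ for some primitive $\pi$.

Suppose that $\pi$ exists, and choose a point $(X_t,Y_t)\in P_t\cap P_{t+1}$ for each $t$. Then
\begin{equation}
\label{eq:window}
c_t\leq X_t\leq c_{t+1}+a,\qquad c_t-b\leq Y_t\leq c_{t+1}.
\end{equation}
Paint $t$ red if $X_t>X_{t+1}$, and blue otherwise. The points $(X_t,Y_t)$ and $(X_{t+1},Y_{t+1})$ both lie on $P_{t+1}$, so $Y_t>Y_{t+1}$ forces $t$ to be blue. Let $t'=Q_s$, so that $c_{t'+1}<s$. If $t=Q_{s+a}$ then $X_t\geq s+a>X_{t'}$, so $[t,t')$ contains a red integer. If $t=Q_{s+b}$ then $Y_t\geq s>Y_{t'}$, so $[t,t')$ contains a blue integer.

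Conversely, suppose a suitable painting is given. Let $t^-$ be the least positive integer such that $[t^-,t)$ has no red element. Let $t^+$ be the least blue integer that is at least $t$, or $\infty$ if there is none. Put
$$
X_t:=c_{t^-},\qquad Y_t:=c_{t^++1},
$$
with $c_\infty=0$. By hypothesis $Q$ has at most $a$ parts in $[t^-,t]$ and at most $b$ parts in $[t,t^+]$, so~\eqref{eq:window} holds. Both sequences are nonnegative and weakly decreasing. Moreover $X_t=X_{t+1}$ if $t$ is blue, and $Y_t=Y_{t+1}$ if $t$ is red. Define
$$
y_t(\gamma):=\max\Big\{\min(0,a-\gamma),\ \ c_t-\gamma,\ \ c_t-b,\ \ \max_{n\geq\max(1,t-1)}\min(Y_n,\,X_n-\gamma)\Big\}.
$$
Each term drops by $0$ or $1$ when $\gamma$ increases by $1$, and hence so does $y_t$. By~\eqref{eq:window} we have $y_t(0)=c_t$ and $y_t(a+b)=c_t-b$, so $y_t$ describes a path $P_t$. Clearly $y_t\geq y_{t+1}$. When $c_t=0$, the first term is the highest path with these endpoints, so $y_t$ equals it. We therefore have a cylindric partition with $\pi^o=Q$.

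Now take $\gamma=X_t-Y_t$, which lies in $[0,a+b]$ by~\eqref{eq:window}. The term $n=t$ equals $Y_t$, and it occurs in both $y_t(\gamma)$ and $y_{t+1}(\gamma)$. No term of $y_t(\gamma)$ is larger. For the first three terms this follows from $Y_t\geq0$ and~\eqref{eq:window}. For $n>t$ it follows from $Y_n\leq Y_t$. For $n=t-1$ it holds because $X_{t-1}=X_t$ or $Y_{t-1}=Y_t$. Thus $P_t$ meets $P_{t+1}$, and the cylindric partition is primitive.

Finally, let $a=b=e$. An interval containing both colours has length at least $2$. Painting by parity shows that this condition is also sufficient.
\end{proof}

\begin{exmp}
For $(a,b)=(k-1,1)$, the image of $\D$ consists of the partitions with distinct parts and no $k$ consecutive parts. For $a=b=e$, Theorems~\ref{thm:image} and~\ref{thm:fibres} give
$$
\sum_Q F_Q(1^e,1^e)\,q^{|Q|}=\prod_{n\geq1}(1-q^n)^{-e^2},
$$
where the sum is over Gordon's partitions and every weight is positive. The case $e=1$ is a weighted identity of Alladi~\cite{All}.
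\end{exmp}

\section{Modular Durfee Squares}
\label{sec:durfee}

The $2$-measure is equidistributed with the side of the Durfee square~\cite{ABD}. Irving~\cite[\S4]{Irv} explains this through a second encoding of Burge, built from diagonal hooks, and asks for a $(k-1)$-modular counterpart. We close with one such counterpart, obtained from the usual insertion argument for the major index. A different extension of the Durfee square is studied by Binner~\cite{Bin}.

Let $\l$ be an ordinary partition with $\ell\geq1$ parts, and write $\l_s=(k-1)(n_s-1)+r_s$ with $1\leq r_s<k$. Let $\bar w=r_1\cdots r_\ell\,k$, and let $m$ be its number of ascents. With $n_{\ell+1}=0$, the condition that $\l$ is a partition says that $n_s\geq n_{s+1}$, with strict inequality at each ascent $s$. So the column lengths of $(n_1,\ldots,n_\ell)$ consist of the ascents of $\bar w$ together with the parts of an arbitrary partition $\rho$ with $\rho_1\leq\ell$.

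\begin{defn}
The \emph{modular Durfee size} of $\l$ is $d_k(\l):=m+|\{i:\rho_i\geq m+i\}|$.
\end{defn}

When $k=2$ we have $m=1$, and $d_2(\l)$ is the side of the Durfee square.

\begin{prop}
The statistics $\mu_k$ and $d_k$ are equidistributed over the partitions of any positive integer having a prescribed number of parts in each residue class modulo $k-1$.
\end{prop}

\begin{proof}
Let $w$ be a word on $[k]$ that ends in a single $k$ and reduces to $\bar w$ when its other $k$'s are deleted. It is built from $\bar w$ in exactly one way by the following two stages.

First, number the $\ell-m$ non-ascents $s<\ell$ of $\bar w$ from left to right, and insert one $k$ after those numbered $p_1<\cdots<p_g$. This creates $g$ ascents and raises the sum of the ascents by $\sum_i(m+p_i+g-i)$. The summands form an arbitrary multiset of $g$ integers in $[m+g,\ell]$.

Second, insert any number of $k$'s at the start of the word and immediately after each ascent but the last. No ascents are created. An insertion in these $m+g$ places raises the sum of the ascents by $m+g,\ldots,2,1$, respectively.

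Let $\rho$ consist of the summands from the first stage and the increments from the second. Every partition with parts at most $\ell$ arises exactly once, and $g=|\{i:\rho_i\geq m+i\}|$. So $w\mapsto(\bar w,\rho)\mapsto\l$ is a bijection. It sends the number of ascents to $d_k(\l)$, their sum to $\sum_s n_s$, and the letters less than $k$ to the residues $r_s$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:irving}, the partition with Burge code $w$ has the same residues and the same value of $\sum_sn_s$, and hence the same size. Its $k$-measure is the number of ascents of $w$.
\end{proof}

\end{document}
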